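# Generalized tiling billiards in almost every cyclic polygon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jay studied deviations of generalized tiling billiard trajectories for polygons inscribed in a half-circle and trajectories passing near the circumcenter. She left two possible exponents when the number $N$ of sides is even. We remove both restrictions and the ambiguity. For almost every cyclic polygon and almost every value of the conserved parameter, every non-periodic trajectory has a nonzero drift. Its distance from the drift line is either bounded or grows with the second Lyapunov exponent of a stratum component. Near the circumcenter this component is always hyperelliptic. For odd $N$ we determine exactly which components occur in general, and non-hyperelliptic ones appear from $N=7$ on.

## 1. Introduction

Let $N\ge3$, $\mathbb R_+=(0,\infty)$ and $a\in\mathbb R_+^N$. Put
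$$L=\sum a_j,\qquad v_j=a_1+\dots+a_j,\qquad \zeta(x)=e^{2\pi ix/L},\qquad V_j=\zeta(v_j).$$
Let $P$ be the polygon with vertices $V_0=V_N,V_1,\dots,V_{N-1}$.

A *trajectory* starts in $P$ and moves straight until it reaches a side. It then enters the image of the current tile under the central symmetry about the midpoint of that side. It continues along the mirror image, in that side, of its previous line. Tiles may overlap, and only the current one matters. We consider trajectories that never hit a vertex, and write $p_n\in\mathbb C$ for the $n$-th crossing point.

If the first segment lies on the chord from $\zeta(x-\tau)$ to $\zeta(x)$, with $0<\tau<L$, the trajectory has *parameter* $\tau$. The value $\tau=L/2$ means that the chord passes through the circumcenter.

A *component* means a connected component $\mathcal C$ of a stratum of translation surfaces, with marked points forgotten. In genus at least $2$, let $\nu(\mathcal C)\in(0,1)$ be its second Kontsevich–Zorich exponent, the first being $1$. Let $\mathcal C_N$ be the component of the symmetric permutation on $N-1$ letters. It is $\mathcal H^{\rm hyp}(N-3)$ for odd $N$ and $\mathcal H^{\rm hyp}(\frac N2-2,\frac N2-2)$ for even $N$.

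### Previous results

For $N=3,4$, typical trajectories are periodic or stay at bounded distance from a line. For triangles this is due to Baird-Smith, Davis, Fromm and Iyer [BDFI], Hubert and Paris-Romaskevich [HP], and Paris-Romaskevich [P1]. For quadrilaterals see [P2], which also reports work of Dynnikov, Hubert, Mercat, Paris-Romaskevich and Skripchenko.

For $N\ge5$, the best result I know is Jay's [J]. She assumes
$$a_1+\dots+a_{N-1}<\tau<a_N.\tag{C}$$
For almost every such $a$ and every such $\tau$, she shows that $p_n/n\to m\neq0$. She also shows that $\limsup \log|p_n-nm|/\log n$ equals $\nu(\mathcal C_N)$ for odd $N$, and equals the second *or* the third exponent of $\mathcal C_N$ for even $N$. Her concluding section explains why her method does not reach beyond (C).

### New results

Let $\mathcal C$ have genus $g\geq 1$. A trajectory has **type $\mathcal C$** and **drift $m$** if $p_n/n\to m\ne0$ and:

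- if $g=1$, then $\operatorname{dist}(p_n,\mathbb Rm)$ is bounded;
- if $g\ge2$, then
$$\max_{k\le n}\operatorname{dist}(p_k,\mathbb Rm)=n^{\nu(\mathcal C)+o(1)},\qquad \max_{k\le n}|p_k-km|=n^{\nu(\mathcal C)+o(1)}.$$

In the second case $\limsup\log|p_n-nm|/\log n=\nu(\mathcal C)$.

**Theorem A (arbitrary cyclic polygons).** For almost every $(a,\tau)$ there is a finite, possibly empty, list of pairs $(\mathcal C^i,m_i)$ such that every trajectory with parameter $\tau$ is periodic or has type $\mathcal C^i$ and drift $\pm m_i$ for some $i$. The genera of the $\mathcal C^i$ sum to at most $\lfloor (N-1)/2\rfloor$. Surfaces in $\mathcal C^i$ have at most one zero if $N$ is odd, and at most two if $N$ is even.

**Theorem B (near the circumcenter).** For almost every $a\in\mathbb R^N_+$ there is $\rho>0$ with the following property. For *every* $\tau$ with $|\tau-L/2|<\rho$, non-periodic trajectories exist, and all of them have type $\mathcal C_N$. If $a_N>L/2$, one can take $\rho=a_N-L/2$, and no trajectory in this range is periodic.

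This last range is exactly (C). So the exponent in Jay's theorem is $\nu(\mathcal C_N)$ for both parities of $N$.

**Theorem C (the list is sharp for odd $N$).** Let $N$ be odd and let $\mathcal C$ be any component of $\mathcal H(2g-2)$ with $1\le g\le (N-1)/2$. Then trajectories of type $\mathcal C$ exist for almost every $(a,\tau)$ in a nonempty open set. For even $N$, the same holds for $\mathcal C_4,\mathcal C_6,\dots,\mathcal C_N$.

For example, $\nu(\mathcal H(2))=1/3$ and $\nu(\mathcal H(1,1))=1/2$ [Ba]. Thus a typical trajectory in a typical cyclic pentagon is periodic, stays near a line, or deviates with exponent exactly $1/3$. For hexagons the exponent in Theorem B is $1/2$. For even $N$ I do not determine the full list of components that occur.

The proofs rest on three ideas.

1. The displacement in the plane is obtained from the translation vector of any return map by replacing arcs with chords (§2). So no explicit renormalization is needed.
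2. Smooth families of vectors almost surely avoid the slow Oseledets space, apart from a trivial exception (§4).
3. A parity and lattice-point argument handles the non-generic value $\tau=L/2$ (§6).

## 2. Arcs and chords

The coding below comes from [BDFI]; see also [J]. Let $\mathbb T=\mathbb R/L\mathbb Z$ and $I_j=(v_{j-1},v_j)$. We call the $v_j$ *vertices*. Let $\iota$ reflect each arc $I_j$ in place, and put
$$\Phi(x)=\Phi_\tau(x)=\iota x+\tau.$$

The $n$-th tile is $c_n+(-1)^nP$, where $c_0=0$ and $|p_n-c_n|\le1$. Carry the $n$-th segment back to $P$. Suppose it lies on the chord from $\zeta(x_n-\tau)$ to $\zeta(x_n)$, with $x_n\in I_j$. It then exits through $[V_{j-1},V_j]$.

The reflection in this side, composed with the central symmetry, is the reflection in the perpendicular bisector of the side. The next segment therefore lies on the chord reflected in this bisector, traversed backwards. Hence
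$$x_{n+1}=v_{j-1}+v_j-x_n+\tau=\Phi(x_n),\qquad c_{n+1}=c_n+(-1)^n(V_{j-1}+V_j).\tag{1}$$
A chord misses $P$ only when $x$ and $x-\tau$ lie in the same arc, and then $\Phi^2x=x$. So non-periodic orbits of $\Phi$ come from trajectories.

We consider piecewise isometries up to finite sets. This is harmless, since a non-periodic forward orbit eventually avoids any finite set. *Independent* always means linearly independent over $\mathbb Q$ when applied to real numbers.

**Lemma 1.** For even $n$, the difference $x_n-x_0$ lies in $\sum\mathbb Za_j$ modulo $L$. Suppose the $a_j$ are independent, and define an additive map $\psi$ by $\psi(a_j)=E_j:=V_j-V_{j-1}$. Then $\psi(L)=0$ and
$$c_n-c_0=-\psi(x_n-x_0).$$
In particular, periodic orbits then give periodic trajectories.

*Proof.* Let $x_k\in I_{j_k}$. Since $n$ is even, $\tau$ cancels when we iterate (1):
$$x_n-x_0\equiv-\sum_{k<n}(-1)^k(v_{j_k-1}+v_{j_k})\pmod L.$$
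Apply $\psi$, using $\psi(v_j)=V_j-V_0$. The terms $V_0$ cancel, and (1) gives the formula. ∎

A **block** is an arc $J\subset\mathbb T$ such that:

- the first return map of $\Phi$ to $J$ is an irreducible interval exchange without flips, on $d\ge2$ intervals of independent lengths;
- each exchanged interval has a single itinerary through the arcs $I_j$ until its return.

The return times are even, because $\Phi$ reverses orientation. The *component of the block* is that of the suspensions of its permutation.

## 3. Interval exchanges

### 3.1. Rauzy induction with flips

An exchange on $d$ letters is given by lengths $\lambda\in\mathbb R_+^d$, a top and a bottom ordering of the letters, and a set of flipped letters. It is *irreducible* if no proper nonempty set of letters is an initial segment of both rows.

Two letters *cross* if the two rows order them differently. Define a symmetric matrix $Q$ over $\mathbb F_2$ as follows. Off the diagonal, $Q_{\alpha\beta}=1$ exactly when $\alpha$ and $\beta$ cross. On the diagonal, $Q_{\alpha\alpha}=1$ exactly when $\alpha$ is flipped.

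Take an irreducible exchange with $d\ge2$ and independent lengths. Of the two last letters, the longer one $\alpha$ *wins* and the shorter one $\beta$ *loses*. A Rauzy step takes the first return map to the interval shortened on the right by $\lambda_\beta$. Every orbit meets this interval.

In the row where it was last, $\beta$ moves next to $\alpha$. It goes just after $\alpha$ if $\alpha$ is not flipped. Otherwise it goes just before $\alpha$ and changes its flip status. We have $\lambda=A\lambda'$, where $Ae_\beta=e_\beta+e_\alpha$ and $A$ fixes the other basis vectors. Among the remaining letters, $\beta$ jumps over exactly those that cross $\alpha$. These rules give
$$Q'=A^TQA.\tag{2}$$

**Lemma 2.** If all successive permutations are irreducible, then every letter wins infinitely often and the total length tends to $0$.

*Proof.* Let $W$ be the set of letters that win infinitely often. The lengths of the successive losers have a finite sum. A letter outside $W$ has eventually constant length, so it eventually stops playing. It follows that no letter wins at all late steps. A winner plays again at the next step, so each letter of $W$ loses infinitely often. Its length therefore tends to $0$.

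Suppose that at a late time some $\alpha\in W$ lies to the left of some $\gamma\notin W$ in a row. This persists, and each win of $\alpha$ inserts one more letter to the left of $\gamma$, which is impossible. So the complement of $W$ is an initial segment of both rows, and is empty. ∎

Nogueira [No] proved that, for an irreducible permutation with at least one flip, almost every exchange has an interval of periodic points. The following consequence is in the spirit of Nogueira, Pires and Troubetzkoy [NPT].

**Proposition 3.** Fix the rows and the flips. For almost every $\lambda$ there are finitely many disjoint intervals, whose union meets every orbit, such that:

1. the first return map to each is either a single flipped interval or an irreducible exchange without flips, possibly on one letter;
2. each exchanged interval has a single itinerary, and the list of all their lengths is the image of $\lambda$ under a matrix in $GL_d(\mathbb Z)$;
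3. $Q$ is congruent to the direct sum of the matrices of these return maps.

*Proof.* Induct on $d$. A reducible exchange splits into two smaller ones, and $Q$ splits accordingly. If $d=1$, or if the exchange is irreducible without flips, there is nothing to prove.

In the remaining case, almost every exchange has an interval of periodic points. A periodic orbit cannot meet intervals shrinking to the left endpoint. So, by Lemma 2, the induction reaches a reducible permutation. Now use (2) and the inductive hypothesis. Only countably many invertible matrices are involved, so the exceptional set is null. ∎

### 3.2. Exchanges without flips

Let $\pi$ be irreducible without flips, with $d\ge2$. We use the following standard facts [Vi, Yo].

The exchange $T$ translates its $\alpha$-th interval by $(\Omega\lambda)_\alpha$. The matrix $\Omega=\Omega_\pi$ is antisymmetric, with entries $\pm1$ at crossing pairs and $0$ elsewhere. Put $H=\Omega\mathbb R^d$. The suspensions lie in a component $\mathcal C$ of genus $g=\frac12\dim H$, and have $1+\dim\ker\Omega$ zeros or marked points. Rauzy diagrams are strongly connected. The matrix $A$ of a path from $\pi$ to $\pi'$ satisfies $\Omega_{\pi'}=A^T\Omega_\pi A$.

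Let $A_n$ be the matrix of the first $n$ steps of Zorich's accelerated induction. Regard $f\in\mathbb R^d$ as a step function. Then $(A_n^Tf)_\alpha$ is its sum along the $\alpha$-th Rokhlin tower of order $n$. The height of this tower is the $\alpha$-th column sum of $A_n$.

Zorich [Z1] proved that the accelerated induction is ergodic and its cocycle is log-integrable. Its first two exponents satisfy $\theta_1>\max(\theta_2,0)$. If $g\ge2$, then $\theta_2/\theta_1=\nu(\mathcal C)$, which is positive by Forni [Fo]. For almost every $\lambda$, the theorems of Oseledets and Birkhoff give the following.

**(Z1)** $\|A_n\|=e^{\theta_1n+o(n)}$, $\ \|\wedge^2A_n\|=e^{(\theta_1+\theta_2)n+o(n)}$, and $\|A_n^{-1}A_{n+1}\|=e^{o(n)}$.

**(Z2)** The limit $\chi(f)=\lim\frac1n\log|A_n^Tf|$ exists for every $f$, and $\chi\le\theta_2$ on $\lambda^\perp$. If $g\ge2$, then
$$F(\lambda)=F_\pi(\lambda)=\{f\in H:\chi(f)<\theta_2\}$$
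is a proper subspace of $H\cap\lambda^\perp$.

**(Z3)** There are a positive matrix $B$, an integer $\ell$, and times $n_k\to\infty$ with $n_{k+1}/n_k\to1$, at which the permutation is $\pi$ and $A_{n_k}=A_{n_k-\ell}B$.

The space $F(\lambda)$ is measurable in $\lambda$ and invariant under scaling. For every Rauzy path, $F_{\pi'}(\mu)=A^TF_\pi(A\mu)$ almost everywhere.

By (Z3), the column sums of $A_{n_k}$ have bounded ratios. Heights increase with $n$, so all towers of order $n$ have height $e^{\theta_1n+o(n)}$.

The next lemma is essentially Zorich's [Z2]. We write $S_tf$ for Birkhoff sums.

**Lemma 4.** Assume (Z1)–(Z3), and let $f\in\lambda^\perp$. Uniformly in $x$,
$$\max_{s\le t}|S_sf(x)|\le t^{\max(\theta_2,0)/\theta_1+o(1)}.$$
If $g\ge2$ and $f\in (H\cap\lambda^\perp)\setminus F(\lambda)$, equality holds.

*Proof.* Let $n$ be the largest order having a tower of height at most $t$. Then $t=e^{\theta_1n+o(n)}$. Split the orbit segment into maximal complete passages through towers. Those of order $k\le n$ lie in at most two incomplete passages of order $k+1$. So there are $O(\|A_k^{-1}A_{k+1}\|)$ of them. Summing over $k$ with (Z1) and (Z2) gives the upper bound.

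Given any $n$, (Z3) provides $n'=n+o(n)$ such that $A_n^{-1}A_{n'}$ is positive. Let $t$ be at least twice the largest height of order $n'$; this height is $e^{\theta_1n+o(n)}$. The segment then contains a complete passage of order $n'$, hence a passage through every tower of order $n$. Therefore
$$2\max_{s\le t}|S_sf(x)|\ge\|A_n^Tf\|_\infty=e^{\theta_2n+o(n)}.\qquad∎$$

## 4. Smooth families avoid the slow space

**Theorem D.** Let $\pi$ be irreducible without flips, of genus $g\ge2$. Let $h$ be a $C^\infty$ map from an open subset of $\mathbb R_+^d$ to $\mathbb R^d$. Then, for almost every $\lambda$,
$$h(\lambda)\in F(\lambda)\ \Longrightarrow\ h(\lambda)\in\mathbb R\,\Omega\lambda.$$

The exception is necessary, because $\Omega\lambda$ is the coboundary $Tx-x$.

*Proof.* Put $\kappa=(1-\theta_2/\theta_1)/2$, and fix an integer $D$ with $\kappa(D+1)>2d$. Let $\mathcal P$ be the space of homogeneous polynomial maps $\mathbb R^d\to\mathbb R^d$ of degree $D$. Set
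$$\mathcal M_\pi=\{p\in\mathcal P:\ p(\lambda)\in F_\pi(\lambda)\text{ for almost every }\lambda\in\mathbb R_+^d\}.$$
For a matrix $A$, put $(A^*p)(\mu)=A^Tp(A\mu)$. If $A$ comes from a path from $\pi$ to $\pi'$, then $A^*$ injects $\mathcal M_\pi$ into $\mathcal M_{\pi'}$. By strong connectivity, it is a bijection.

**Step 1: all transvections preserve $\mathcal M_\pi$.** This use of transvections follows Avila, Matheus and Yoccoz [AMY]. Put $\omega(u,v)=\langle u,\Omega v\rangle$ and $U_u^tv=v+t\,\omega(u,v)u$. Let $\mathcal U_\pi$ be the set of $u$ such that $(U_u^t)^*$ preserves $\mathcal M_\pi$ for all real $t$.

This set is closed and invariant under scalars. Conjugating transvections shows that $\mathcal U_\pi=A\,\mathcal U_{\pi'}$ for paths as above, and that
$$u,v\in\mathcal U_\pi\ \Longrightarrow\ U_u^tv\in\mathcal U_\pi.\tag{3}$$

Suppose $\alpha$ is last in a row of $\pi$. Letting $\alpha$ win repeatedly gives a loop with matrix $U_{e_\alpha}^{\pm1}$. Invariance is a polynomial condition in $t$, so $e_\alpha\in\mathcal U_\pi$.

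Consider one step $\pi\to\pi'$ with winner $\alpha$ and loser $\beta$. Its matrix fixes $e_\gamma$ for $\gamma\neq\beta$, and sends $e_\beta$ to $U_{e_\alpha}^{\pm1}e_\beta$. By (3), for every $\gamma$, the relation $e_\gamma\in\mathcal U_{\pi'}$ implies $e_\gamma\in\mathcal U_\pi$. By Lemma 2, every letter wins somewhere in the diagram. Hence $\mathcal U_\pi$ contains all basis vectors.

The crossing graph of an irreducible permutation is connected. Indeed, a letter lying between two crossing letters in the top row crosses one of them. So the connected components are intervals of the top row, and the first one is an initial segment of both rows.

Number the letters so that each one after the first crosses an earlier one. Suppose $\mathcal U_\pi$ contains the span of $e_1,\dots,e_k$. A dense set of vectors $v$ in this span have $\omega(e_{k+1},v)\ne0$. For these, (3) gives $v+\mathbb Re_{k+1}\subset\mathcal U_\pi$. By closedness and induction, $\mathcal U_\pi=\mathbb R^d$.

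**Step 2: if $p\in\mathcal M_\pi$, then $p(\lambda)\wedge\Omega\lambda\equiv0$.** For almost every $\lambda$, the space $W=\{p(\lambda):p\in\mathcal M_\pi\}$ lies in $F(\lambda)$. Suppose it contains some $f\notin\mathbb R\Omega\lambda$.

For $u\perp\Omega\lambda$, the map $U_u^1$ fixes $\lambda$. By Step 1, $W$ contains
$$(U_u^1)^Tf=f-\langle u,f\rangle\Omega u.$$
The vectors $u\perp\Omega\lambda$ with $\langle u,f\rangle\ne0$ span $(\Omega\lambda)^\perp$. Thus $W$ contains $\Omega((\Omega\lambda)^\perp)=H\cap\lambda^\perp$, contradicting (Z2).

**Step 3: a quantitative version.** Let $\Delta$ be the unit simplex, with Lebesgue probability measure. For $p\in\mathcal P$ put $\delta_p(\mu)=\operatorname{dist}(p(\mu),F(\mu))$.

The seminorm $\int_\Delta\delta_p$ has kernel $\mathcal M_\pi$. The seminorms $\operatorname{ess\,sup}_\Delta\delta_p$ and $\sup_\Delta|p(\mu)\wedge\Omega\mu|$ vanish on this kernel. Since $\mathcal P$ is finite-dimensional, both are at most $C\int\delta_p$ for some $C\geq1$.

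If $Y'\subset\Delta$ has measure at least $1-\frac1{2C}$, then $\int\delta_p\le\operatorname{ess\,sup}_{Y'}\delta_p+\frac12\int\delta_p$. Hence
$$\sup_\Delta|p(\mu)\wedge\Omega\mu|\le2C\operatorname*{ess\,sup}_{Y'}\delta_p.\tag{4}$$

**Step 4: renormalizing at a density point.** By Fubini and scaling, it suffices to work on $\Delta$. Suppose that
$$Y=\{\lambda\in\Delta:h(\lambda)\in F(\lambda),\ h(\lambda)\wedge\Omega\lambda\ne0\}$$
has positive measure.

Take a typical $\lambda_0$, and let $A=A_{n_k}$ be as in (Z3). Then $|A\mu|_1\asymp\|A\|$ for $\mu\in\Delta$. The map $\mu\mapsto A\mu/|A\mu|_1$ sends $\Delta$ onto the Rauzy cylinder $\Delta_A$ containing $\lambda_0$. Its Jacobian $|A\mu|_1^{-d}$ has bounded distortion. By (Z1), for large $k$,
$$\operatorname{diam}\Delta_A=O\big(\|\wedge^2A\|/\|A\|^2\big)\le\|A\|^{-\kappa}.$$

So Rauzy cylinders shrink to points almost everywhere. By martingale convergence, we can choose $\lambda_0\in Y$ such that the proportion of $Y$ in $\Delta_A$ tends to $1$. The preimage $Y'\subset\Delta$ of $Y$ then has measure tending to $1$.

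Let $p\in\mathcal P$ agree on $\Delta$ with the Taylor polynomial of order $D$ of $h|_\Delta$ at $\lambda_0$. Let $\mu\in Y'$ have image $\lambda$. Then $A^*p(\mu)=|A\mu|_1^DA^Tp(\lambda)$, and almost surely $A^Th(\lambda)\in F(\mu)$. Therefore
$$\operatorname*{ess\,sup}_{Y'}\delta_{A^*p}=O\big(\|A\|^{D+1-\kappa(D+1)}\big).$$

On the other hand, at the preimage $\mu_0$ of $\lambda_0$, the identity $\Omega=A^T\Omega A$ gives
$$A^*p(\mu_0)\wedge\Omega\mu_0=|A\mu_0|_1^{D+1}\,(\wedge^2A^T)\big(h(\lambda_0)\wedge\Omega\lambda_0\big).$$
Since $\|A^{-1}\|=O(\|A\|^{d})$, this has norm at least $c\|A\|^{D+1-2d}$ for some $c>0$. As $\kappa(D+1)>2d$, this contradicts (4) applied to $A^*p$ for large $k$. ∎

## 5. Proof of Theorem A

**Proposition 5.** Let $z$ stand either for $(a,\tau)$ or for $a$. For almost every $z$, and in the second case for every $\tau$, the following holds. Let $J$ be a block with component $\mathcal C$, whose lengths lie in the rational span of the coordinates of $z$. Then all trajectories whose orbits meet $J$ have type $\mathcal C$, with the same drift up to sign.

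*Proof.* We may assume that the coordinates of $z$ are independent. The lengths of the block are $\lambda=\Lambda z$, with $\Lambda$ a rational matrix of rank $d$. By Lemma 1, $\Omega\lambda=Ka$ for an integer matrix $K$. By independence,
$$\Omega\Lambda z=Ka\quad\text{identically in }z.\tag{5}$$
In particular, $K$ has image $H$.

With $E=(E_j)$ as in Lemma 1, define
$$f=-KE\in H\otimes\mathbb C,\qquad \mu=\sum_\alpha\lambda_\alpha f_\alpha,\qquad h=\operatorname{Im}(\bar\mu f)\in H\cap\lambda^\perp.$$

There are only countably many triples $(\pi,\Lambda,K)$ satisfying (5). We fix one, and regard $f,\mu,h$ as real-analytic functions of $z$ on the connected set $\{a\in\mathbb R_+^N\}$. We show that three conditions hold almost everywhere. As in [J], we use the linear independence of exponentials.

Restrict for the moment to $L=2\pi$. There
$$f=-\sum_{j=0}^{N-1}e^{iv_j}u_j,\qquad u_j=K(e_j-e_{j+1}),\qquad e_0:=e_N.$$
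The $u_j$ span a subspace of codimension at most one in $H$. The forms $v_0=0,v_1,\dots,v_{N-1}$ are pairwise distinct, and so are the forms $v_j-v_k$ with $j\ne k$. Exponentials of distinct linear forms are linearly independent over the polynomials.

*(i) $\mu\ne0$.* If $\mu\equiv0$, then $\langle\Lambda z,u_j\rangle=0$ on $\{L=2\pi\}$, hence for all $z$. As $\Lambda$ is onto, all the $u_j$ vanish. This contradicts $\dim H\ge2$. So the zero set of $\mu$ is null.

*(ii) If $g\ge2$, then $h\notin\mathbb R\Omega\lambda$.* On $\{L=2\pi\}$ we have
$$\Omega\lambda\wedge f\wedge\bar f=\sum_{j\ne k}e^{i(v_j-v_k)}\,Ka\wedge u_j\wedge u_k.$$
Since $\dim H\ge4$, some $u_j,u_k$ are linearly independent, and $Ka$ does not always lie in their span. So this function is not identically zero. Hence $\Omega\lambda$, $\operatorname{Re}f$ and $\operatorname{Im}f$ are linearly independent for almost every $z$. By (i), $h$ is a nontrivial real combination of the last two.

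*(iii) If $g\ge2$ and $\lambda\in\mathbb R_+^d$, then $h\notin F(\lambda)$.* Complete $\lambda$ to linear coordinates $(\lambda,y)$ on the space of $z$. Apply Theorem D for each fixed $y$, and use (ii) and Fubini.

Discard the exceptional sets of all triples, together with the $z$ for which $\Lambda z$ is positive and fails (Z1)–(Z3). Let $r$ be the vector of return times of the block, and let an orbit meet $J$ at time $n_0$. Its $t$-th return occurs at time $n_t=n_0+S_tr\asymp t$. By Lemma 1,
$$c_{n_t}=c_{n_0}+(-1)^{n_0}S_tf.$$

Put $m_0=\mu/\langle\lambda,r\rangle\neq0$ and $m=(-1)^{n_0}m_0$. For $n_t\le n<n_{t+1}$,
$$|p_n-nm|=|S_t(f-m_0r)|+O(1),\qquad \operatorname{dist}(p_n,\mathbb Rm)=|S_th|/|\mu|+O(1).$$
The real and imaginary parts of $f-m_0r$ lie in $\lambda^\perp$. Lemma 4 gives $p_n/n\to m$, and the required upper bounds when $g\ge2$. The lower bounds follow from (iii) and Lemma 4, since $\operatorname{dist}(p_n,\mathbb Rm)\le|p_n-nm|$.

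If $g=1$, then $H\cap\lambda^\perp=\mathbb R\Omega\lambda$. So $S_th(x)$ is a constant multiple of $T^tx-x$, and is bounded. ∎

*Proof of Theorem A.* Cut $\mathbb T$ at $0$, and let $L-\tau\in I_k$. The arc $I_k$ splits into a left part $I'$ and a right part $I''$, of lengths $v_k+\tau-L$ and $L-\tau-v_{k-1}$. Then $\Phi$ is an exchange of $N+1$ intervals, all flipped, with rows
$$\begin{pmatrix}I_1\cdots I_{k-1}\ I'\ I''\ I_{k+1}\cdots I_N\\ I'\ I_{k+1}\cdots I_N\ I_1\cdots I_{k-1}\ I''\end{pmatrix}.$$
Its lengths are an invertible integer linear function of $(a,\tau)$, so Proposition 3 applies almost everywhere. The return maps on one letter give periodic trajectories, by Lemma 1. The others are blocks, and Proposition 5 applies to them.

It remains to constrain the components. Let $y\in\ker Q$, and put $s=y'+y''$. The equations for $I'$ and $I''$ read
$$y'=\sum_{j<k}y_j,\qquad y''=\sum_{j>k}y_j.$$
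The other equations then say that $y_j=s$ for all $j\ne k$. So $y$ is determined by $s$, and the only remaining condition is $Ns=0$. Thus $Q$ has corank $0$ for odd $N$ and corank $1$ for even $N$.

For a block, $\Omega$ reduces modulo $2$ to a direct summand of $Q$, up to congruence. Hence $\dim\ker\Omega$ is at most the corank of $Q$. This gives the bound on the number of zeros.

Since $Q$ is not alternating, at least one return map is a flipped interval. So $\sum 2g_i\le N$, which gives the genus bound for odd $N$. For even $N$, some summand without flips has corank $1$, and hence an odd number of letters. So $\sum2g_i\le N-1$. ∎

## 6. Proof of Theorem B

Until §6.3 we take $\tau=L/2$. Then $\Phi=R\iota$, where $R$ is the half-turn of $\mathbb T$.

### 6.1. Zones and gaps

Suppose that for some $a$ the map $\Phi$ has a periodic orbit $\mathcal O=\{x_k\}$ of odd least period $q$, avoiding the vertices. With representatives in $(0,L)$,
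$$x_{k+1}=v_{j_k-1}+v_{j_k}-x_k\pm L/2\qquad(k\in\mathbb Z/q).$$
Freeze the indices and signs. Since $q$ is odd, these equations have a unique solution $x_k(a)$, which is linear in $a$. The **zone** of $\mathcal O$ is the open convex cone
$$Z=\{a\in\mathbb R_+^N:\ v_{j_k-1}<x_k(a)<v_{j_k}\text{ for all }k\}.$$
There are countably many zones.

On $Z$ the points $x_k(a)$ remain distinct. A coincidence would give the frozen data a smaller period, and by uniqueness it would then hold identically. The set $R\mathcal O=\iota\mathcal O$ is also an orbit. It differs from $\mathcal O$, because $R$ acts freely and $q$ is odd. Hence the $2q$ points of $O=\mathcal O\cup R\mathcal O$ and the vertices keep the same cyclic order throughout $Z$.

Call the components of $\mathbb T\setminus O$ *gaps*. A gap is *special* if it contains a vertex, and *regular* otherwise. Call $I_j$ *visited* if it meets $O$. Let $b_j$ be the length of the part of $I_j$ lying in special gaps. This part is all of $I_j$ if the arc is not visited. Otherwise it consists of two end segments of length $b_j/2$, since $\iota O=O$.

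The $b_j$ are linear forms on $Z$. A special gap running from a visited arc $I_j$ to the next visited arc $I_k$ has length
$$\tfrac12b_j+b_{j+1}+\dots+b_{k-1}+\tfrac12b_k,\tag{6}$$
with indices read cyclically.

**Lemma 6.**

1. We have $a=Mb$ on $Z$, and $Z=M\mathbb R_+^N$. Here $M$ is an invertible matrix with entries in $\frac12\mathbb Z_{\ge0}$, determined by the set $O$ at any one parameter in $Z$.
2. The gaps are partitioned into chains
$$D_0,\quad D_1=RD_0,\quad D_2=\iota D_1,\quad\dots,\quad D_{2k+1}=RD_{2k}=\iota D_{2k+1},$$
where $D_0$ is special and the other gaps are regular.

*Proof.* Form a graph on the gaps. Join each gap $D$ to $RD\ne D$. Join each regular gap $D$ to the regular gap $\iota D$, if these differ. All degrees are at most two, and special gaps have degree one.

Every connected component contains a special gap. Otherwise its union is invariant under $R$ and $\iota$. The map $\Phi^q$ exchanges the two sides of each point of $O$, and the group $\langle R,\iota\rangle$ is transitive on $O$. So this union would contain every gap, which is absurd.

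Thus every gap has a length of the form (6). Adding to $b_j$ the lengths of the regular gaps in $I_j$ gives $a=Mb$. Since $Z$ is open, $M$ is invertible. Each linear form defining $Z$ is a nonzero nonnegative combination of the $b_j$. Hence $Z=M\mathbb R_+^N$.

For $N\ge3$, distinct special gaps have distinct forms (6). Gaps in one component have equal lengths throughout $Z$. So each component contains exactly one special gap, which proves (2). ∎

Suppose $\iota x\in D_0$. The successive images $\Phi x,\dots,\Phi^{2k+2}x$ lie in
$$D_1,D_3,\dots,D_{2k+1},D_{2k},\dots,D_2,D_0.\tag{7}$$
The map $\iota x\mapsto\Phi^{2k+2}x$ is an orientation-reversing isometry of $D_0$. So the first return map to the union of the special gaps is $\sigma\iota$, where $\sigma$ reflects each special gap in place.

### 6.2. The dynamics in a zone

Call an involution of an interval a *star* if it reflects in place each interval of a finite partition. If $\sigma$ reflects the whole interval and $\jmath$ is a star, then $\sigma\jmath$ is an exchange with the symmetric permutation.

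**Lemma 7.** Let $S=\sigma\jmath$ have $k$ intervals of independent lengths, and let $B$ be one of them. Every orbit meets $B$. The first return map is $S_B=\jmath\jmath'$, where $\jmath'$ is a star of $B$ with $k$ intervals. Each of these has a single itinerary, and their lengths have the same rational span as the original lengths.

*Proof.* The case $k=1$ is trivial. Otherwise $S$ is minimal, by Keane's theorem [Ke].

The points of $B$ with a given return itinerary form an interval. The itinerary can change only at the first backward iterate in $B$ of one of the $k-1$ discontinuities. So there are at most $k$ such intervals. Their towers fill the domain, so the old lengths are integer combinations of the new ones. Hence there are exactly $k$ new lengths, and they are independent and have the same span.

Since $\jmath S\jmath=S^{-1}$, the map $\jmath'=\jmath S_B$ sends each of these intervals, reversing orientation, onto the one with the reversed itinerary. The lengths are distinct, so each interval is sent to itself. ∎

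Now let $a\in Z$ have independent coordinates. Then so does $b$. Put
$$\rho=2\operatorname{dist}(O,\{v_j\})=\min\{b_j:I_j\text{ visited}\}.$$
By (6) and independence, every gap is longer than $\rho$. The *core* of a gap is obtained by removing a segment of length $\rho/2$ from each end. The union of the cores is invariant under $R$ and $\iota$. On the $\rho/2$-neighborhood of each $o\in O$, the map $\Phi^q$ is the reflection about $o$.

**Lemma 8.** One of the special cores is a block with the symmetric permutation on $N-1$ letters and lengths in the rational span of $a$. Every orbit in the cores meets it.

*Proof.* Let $G_1,\dots,G_r$ be the special cores in cyclic order, starting after the visited arc with $b_j=\rho$. By (7), every orbit in the cores meets their union, and the return map is $\sigma\iota$.

The vertices cut the $G_i$ into pieces, each with a single itinerary. These pieces have the following property.

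> (∗) For $i<r$, the involution $\iota$ exchanges the last piece of $G_i$ with the first piece of $G_{i+1}$, reversing orientation. It reflects every other piece in place. Counting each exchanged pair once, there are $N-1$ lengths, and they are independent.

Indeed, these lengths are the $b_j$ for the $N-r$ unvisited arcs, and the $(b_j-\rho)/2$ for the $r-1$ other visited arcs.

If $r=1$, we are done. Otherwise we remove $G_r$ while keeping (∗). Let $B$ be the first piece of $G_r$, and put $B'=\iota B\subset G_{r-1}$. Let $\jmath$ reflect all pieces of $G_r$ in place, and put $S=\sigma\jmath$ on $G_r$.

For $x\in B'$ we have $\sigma\iota x=S(\jmath\iota x)$. Also $\sigma\iota=S$ on $G_r\setminus B$. So the first return map to $G_1\cup\dots\cup G_{r-1}$ is $\sigma\iota'$, where $\iota'=\iota$ off $B'$ and
$$\iota'=\iota S_B\jmath\iota=(\iota\jmath)\,\jmath'\,(\jmath\iota)\quad\text{on }B'.$$

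By Lemma 7, $\iota'$ is a star on $B'$. It has as many pieces as $G_r$ had, with the same rational span and with single itineraries. Every orbit in $G_r$ reaches $G_{r-1}$. So (∗) holds for $\iota'$ with $r-1$ intervals, and we conclude by induction. ∎

**Lemma 9.** Distinct zones are disjoint, and their union has full measure in $\mathbb R_+^N$.

*Proof.* If two zones meet, they share a point $a$ with independent coordinates. Let $O$ be the set associated with the first zone. By Lemma 8 and Keane's theorem, the cores contain no interval of periodic points. So every periodic point $x$ lies within distance less than $\rho/2$ of some $o\in O$.

If $x$ has odd period $q'$, then $\Phi^{qq'}$ fixes $x$ and is the reflection about $o$. Thus $x=o$. The two zones therefore have the same set $O$ at $a$, and they coincide by Lemma 6.

Now consider the lattice coset
$$\Gamma=\{a\in(2\mathbb Z)^N:\ L\equiv2\pmod 4\},$$
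of density $\gamma>0$. For positive $a\in\Gamma$, the vertices are even integers and $L/2$ is odd. So $\Phi$ permutes the set $(\frac12+2\mathbb Z)/L\mathbb Z$. This set has odd cardinality $L/2$, so it contains a cycle of odd length. Hence **every positive point of $\Gamma$ lies in a zone**.

For a zone $Z$, put $Z(t)=Z\cap\{L\le t\}$. If $a\in\Gamma\cap Z$, then $x_k(a)\in\frac12\mathbb Z$, so $b=M^{-1}a$ is a positive integer vector. For $a\in\Gamma\cap Z(t)$, the unit cubes $b-[0,1)^N$ are disjoint. They lie in $M^{-1}Z(t)$, because $M$ is nonnegative and $Z=M\mathbb R_+^N$. Since $|\det M|\ge2^{-N}$,
$$t^{-N}\,\#(\Gamma\cap Z(t))\le2^N\operatorname{vol}Z(1)\qquad\text{for all }t>0.$$

The right side is summable over the zones, by disjointness. The left side tends to $\gamma\operatorname{vol}Z(1)$ as $t\to\infty$. Sum over all zones and apply dominated convergence:
$$\gamma\operatorname{vol}\{a\in\mathbb R_+^N:L\le1\}=\gamma\sum_Z\operatorname{vol}Z(1).\qquad∎$$

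### 6.3. Moving $\tau$

By Lemma 9, almost every $a$ lies in a zone and has independent coordinates. Let $\tau=L/2+\delta$ with $|\delta|<\rho$.

Call a core *odd* or *even* according to the position of its gap in the list (7). Special cores are even, and $\Phi_{L/2}$ exchanges the two kinds. Let $\phi$ be the identity on even cores and translation by $\delta$ on odd cores.

The shifted cores remain disjoint, since cores are at least $\rho$ apart. Odd cores are at distance at least $\rho$ from the vertices, so each stays in its arc $I_j$. Therefore
$$\Phi_\tau\circ\phi=\phi\circ\Phi_{L/2}\quad\text{on the cores}.$$
Indeed, both sides equal $\Phi_{L/2}x+\delta$ on even cores and $\Phi_{L/2}x$ on odd cores. So the block of Lemma 8 is also a block for $\Phi_\tau$, and every orbit in the shifted cores meets it.

The complement of the shifted cores is an invariant finite union of intervals with no vertex in their interiors. The map $\Phi_\tau$ permutes these intervals isometrically, so their points are periodic. Lemma 1 and Proposition 5, with $z=a$, now prove the first part of Theorem B.

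If $a_N>L/2$, take for $O$ the two points at distance $L/4$ from the midpoint of $I_N$. Both are fixed by $\Phi_{L/2}$. Then $\rho=a_N-L/2$, and the only special core is $(0,v_{N-1})$. A trajectory cannot cross the $N$-th side twice in succession, so every trajectory meets this block. ∎

## 7. Proof of Theorem C

By Proposition 5, it suffices to find a nonempty open set in which almost every $(a,\tau)$ has a block with the required component, with lengths in the rational span of $(a,\tau)$.

**Adding two sides.** If $a_j>\tau$ and $0<s<\tau$, then $\Phi(v_{j-1}+s)=v_j+\tau-s$. Insert two consecutive arcs longer than $\tau$ at a vertex outside the interior of a block. By this formula, the first return map to the old arcs is the old map $\Phi$. So the block persists, and a component realized for $N$ is realized for $N+2$.

By §6.3, $\mathcal C_N$ is realized on the open set (C). This settles the case of even $N$, and all hyperelliptic components for odd $N$.

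By Kontsevich and Zorich [KZ], $\mathcal H(2g-2)$ has no other component for $g\le2$, and one other for $g=3$. For $g\ge4$ it has two others, distinguished by spin parity. It remains to realize these with $N=2g+1$.

**The construction.** Take letters $A,B,C,D$ and words $X,Y$ in further distinct letters. The word $Y$ has $2$ or $4$ letters, $X$ may be empty, and there are $d=2g$ letters in all. Give the letters lengths $\lambda$. A bar reverses a word. For $i\in\mathbb Z/5$, define a subdivided interval $J_i=l_iw_ir_i$ by this table.

| $i$ | $l_i$ | $w_i$ | $r_i$ |
|---|---|---|---|
| 0 | $\emptyset$ | $\emptyset$ | $A$ |
| 1 | $B\bar XD$ | $Y$ | $\emptyset$ |
| 2 | $BC$ | $\emptyset$ | $DY$ |
| 3 | $A$ | $X$ | $BCDY$ |
| 4 | $B$ | $\emptyset$ | $C\bar YA$ |

By inspection,
$$l_{i+1}\bar w_ir_{i-1}=J_{i+3}\quad(i\ne0),\qquad l_1\bar w_0r_4=B\bar XDC\bar YA.\tag{8}$$
The last word is a rearrangement of $J_3=AXBCDY$.

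Form a circle by concatenating $J_iM_iJ_i'M_i'$ for $i=0,\dots,4$, where
$$|M_i|=\eta>0,\qquad |M_i'|=\eta'>0,\qquad |J_i'|=|J_{i+2}|.$$
The arcs of the polygon are the individual letters of the $w_i$ and the five arcs $r_iM_iJ_i'M_i'l_{i+1}$. There are $N=d+1$ arcs.

Put $K_i=(\iota r_{i-1})(\iota w_i)(\iota l_{i+1})$. After applying $\iota$, the circle reads
$$\dots,\ K_i,\ \iota M_i',\ \iota J_i',\ \iota M_i,\ K_{i+1},\ \dots$$
By (8), these intervals have the same lengths as
$$\dots,\ J'_{i+1},\ M'_{i+1},\ J_{i+2},\ M_{i+2},\ J'_{i+2},\ \dots$$
So one rotation carries the first list onto the second. Its amount $\tau\in(0,L)$ is $2\eta+\eta'$ plus an integer linear form in $\lambda$.

For this $\tau$, the map $\Phi$ sends $r_{i-1}\cup w_i\cup l_{i+1}$ onto $J'_{i+1}$, and then flips $J'_{i+1}$ onto $J_{i+3}$. So $\Phi^2$ translates these letters into $J_{i+3}$ in the order $l_{i+1}\bar w_ir_{i-1}$. By (8), the first return map to $J_3$ has no flips, has single itineraries, and has the irreducible permutation
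$$\pi=\begin{pmatrix}A&XB&CD&Y\\ B\bar X&DC&\bar Y&A\end{pmatrix}.$$

**Its component.** Consider the quadratic form on $\mathbb F_2^d$ given by
$$\mathfrak q(y)=\sum_\alpha y_\alpha+\sum_{\{\alpha,\beta\}\text{ crossing}}y_\alpha y_\beta.$$
The letter $A$ crosses all others. Two other letters cross exactly when they belong to the same one of the groups $XB$, $CD$, $Y$. Let $n_1,n_2,n_3$ be the sizes of these groups. Separating $y_A=0$ from $y_A=1$, the binomial theorem gives
$$\sum_y(-1)^{\mathfrak q(y)}=\prod_{k=1}^3\operatorname{Re}(1+i)^{n_k+1}-\prod_{k=1}^3\operatorname{Im}(1+i)^{n_k+1}.$$

Put $\xi=(2i)^{g-3}$. The sum equals:

- $-8(\operatorname{Re}\xi+\operatorname{Im}\xi)$ for sizes $(d-5,2,2)$, which are available when $g\ge3$;
- $+8(\operatorname{Re}\xi+\operatorname{Im}\xi)$ for sizes $(d-7,2,4)$, which are available when $g\ge4$.

In both cases its modulus is $2^{d/2}$, so $\mathfrak q$ is nondegenerate. Hence $\Omega_\pi$ is invertible and the stratum is $\mathcal H(2g-2)$. The spin parity is the Arf invariant of $\mathfrak q$ [KZ, Z3], which is given by the sign of this sum. So the two choices have opposite parities.

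Neither choice is hyperelliptic. Take a parallelogram with slanted sides labeled $A$, horizontal top $XB\,CD\,Y$ and horizontal bottom $B\bar X\,DC\,\bar Y$. Give the letters distinct lengths, and glue equal labels. This surface is a limit of suspensions of $\pi$ in the same stratum, so it lies in their component.

The surface consists of one horizontal cylinder. A hyperelliptic involution would exchange its two boundary circles by a half-turn. The bottom would then read $\bar Y\,DC\,B\bar X$ cyclically. It does not, since the three groups are nonempty.

**Openness.** The map $(\lambda,\eta,\eta')\mapsto(a,\tau)$ is an integer linear map of $\mathbb R^{N+1}$. Choose a positive argument with independent coordinates. By the first assertion of Lemma 1, the entries of $\Omega_\pi\lambda$ lie in $\sum\mathbb Za_j$. So $\lambda$ lies in the rational span of $a$.

The arc $r_0M_0J_0'M_0'l_1$ then gives $\eta+\eta'$, and $\tau$ gives $2\eta+\eta'$. Thus the coordinates of $(a,\tau)$ span a space of dimension $N+1$ over $\mathbb Q$, and the linear map is invertible. The image of the positive cone is the required open set. ∎
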